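# A SHORT PROOF OF THE ASYMPTOTIC LOWER BOUND FOR CONTROLLED STOCHASTIC NETWORKS

Claude

*Autonomous unpublished manuscript*

Budhiraja and Ghosh proved that, for unitary networks in heavy traffic, the value of the Brownian control problem is an asymptotic lower bound for the discounted cost of every admissible scheduling policy. We give a short proof of their theorem. One linear inequality yields both the tightness of the controls and the fluid limit. Since the fluid limit is deterministic, the past of the control is, with high probability, a function of a deterministic initial segment of the primitive data. The limit control is therefore nonanticipating. No time transformation, optional sampling or martingale problem is needed, and one hypothesis of the original theorem can be dropped.

**1. Introduction.** The Brownian control problem (BCP) of Harrison [9] and its equivalent workload formulation (EWF) [12] are formal heavy traffic limits of scheduling problems for queueing networks. Budhiraja and Ghosh [4] showed that, for unitary networks with general interarrival and service times, no admissible sequence of policies has asymptotic cost below the value of the EWF. They obtained the matching upper bound, under further conditions, in [5]. The purpose of this paper is to give a simple proof of the lower bound, Theorem 3.1 of [4].

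Two difficulties must be overcome. First, the scaled controls need not be tight in the Skorohod topology. In [4] this is handled by a random time transformation in the tradition of Martins and Kushner [14]. Cohen [7] showed, for the existence of optimal singular controls, that a weaker topology can replace the time transformation, and he suggested doing the same for queueing models. A weak topology on controls is also used by Budhiraja, Conroy and Johnson [3] in their ergodic lower bound for resource sharing networks. We use the most elementary form of this idea, namely Helly's selection argument.

The second difficulty is not removed by a change of topology: one must show that the limit control does not anticipate the limit Brownian motion. This is the longest part of [4]. It rests on multiparameter optional sampling, moment and conditional uniform integrability estimates for renewal processes, and a martingale problem. In related work, Budhiraja and Johnson [6] restart the renewal processes at a multiparameter stopping time and use the resulting independence in a martingale problem. Atar, Castiel and Reiman [1] use multiparameter stopping times for parallel server systems whose fluid limit is random, and they point out that this case is much harder than the deterministic one.

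Our proof takes full advantage of the deterministic fluid limit. With probability tending to one, the stopping time that records the data seen by time $t$ lies below a *deterministic* index just beyond its fluid value. We set the control to zero on the complementary event. It then becomes a function of an initial segment of i.i.d. sequences, so it is exactly independent of the remaining terms, and independence survives weak limits. This is the whole of Section 4. We know of no earlier use of this truncation for the present purpose.

The a priori estimates also become shorter. We bound the control by the queue length and the noise, using the no-arbitrage property of Harrison [11] and Harrison and Williams [13], which we reprove in Lemma 3.3. This single bound gives the fluid limit and the tightness of the controls. It needs no moment estimates for renewal processes, and it makes Assumption 2.5 of [4] unnecessary. The limit theorems that we quote are Donsker's theorem for triangular arrays, Prohorov's theorem and Skorohod's representation theorem. No result of [4] is used.

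The paper is organized as follows. Section 2 recalls the model and the control problems. Section 3 states the main result and proves it, except for the nonanticipativity statement, Theorem 3.6, which is proved in Section 4. Section 5 shows that the same proof covers a larger class of policies.

We use the following notation. Processes have right continuous paths with left limits, and $\Rightarrow$ denotes weak convergence, in the Skorohod topology when applied to processes. "U.o.c." means uniformly on compact time intervals. Inequalities and infima of vectors are componentwise, $|\cdot|$ is the Euclidean norm or the associated operator norm, and a prime denotes the transpose. We write $e_i$ for the $i$th unit vector, $\mathbf 1$ for a vector of ones and $\mathbb Q_+$ for the nonnegative rationals.

**2. Stochastic network model and the control problem.** The model is that of [4]. The networks are indexed by $r\ge1$, which tends to infinity along a sequence.

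*Network structure.* There are $\mathbf I$ buffers, $\mathbf K$ servers and $\mathbf J$ activities. Each activity uses one server to process jobs from one buffer. We put $C_{ij}=1$ if activity $j$ processes buffer $i$, and $A_{kj}=1$ if it uses server $k$. All other entries of $C$ and $A$ are zero. Buffers $1,\dots,\mathbf I'$ receive exogenous arrivals.

*Stochastic primitives.* For each $r$, the following are mutually independent i.i.d. sequences, indexed by $k\geq1$:

- positive interarrival times $u_i^r(k)$, $i\le\mathbf I'$, with mean $1/\alpha_i^r$ and standard deviation $\sigma_i^{u,r}$;
- positive service times $v_j^r(k)$, $j\le\mathbf J$, with mean $1/\beta_j^r$ and standard deviation $\sigma_j^{v,r}$;
- routing vectors $\phi^{j,r}(k)\in\{0,e_1,\dots,e_{\mathbf I}\}$, $j\le\mathbf J$, whose mean $p^j$ and covariance matrix $\Sigma^{\phi^j}$ do not depend on $r$.

For $i>\mathbf I'$ put $\alpha_i^r=\sigma_i^{u,r}=0$. The initial queue length vector $q^r$ is deterministic, and $\hat q^r\doteq q^r/r$.

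ASSUMPTION 2.1. As $r\to\infty$,
$$r(\alpha^r-\alpha)\to\theta_1,\quad r(\beta^r-\beta)\to\theta_2,\quad \sigma^{u,r}\to\sigma^u,\quad\sigma^{v,r}\to\sigma^v,\quad \hat q^r\to q,$$
where $\alpha_i>0$ for $i\le\mathbf I'$ and $\beta_j>0$ for all $j$. The families $\{u_i^r(1)^2\}_r$ and $\{v_j^r(1)^2\}_r$ are uniformly integrable.

*Heavy traffic.* Let $P'$ be the matrix with columns $p^j$, and let $R\doteq(C-P')\operatorname{diag}(\beta)$.

ASSUMPTION 2.2. The linear program
$$\text{minimize }\rho\quad\text{subject to}\quad Rx=\alpha,\quad Ax\le\rho\mathbf 1,\quad x\ge0\tag{2.1}$$
has a unique optimal solution $(x^*,\rho^*)$. Moreover, $\rho^*=1$ and $Ax^*=\mathbf 1$.

Both assumptions are in force throughout. Label the activities so that $x_j^*>0$ exactly when $j\le\mathbf B$, and define the matrix $K$ by
$$Ky\doteq(Ay,-y_{\mathbf B+1},\dots,-y_{\mathbf J}).$$

*Control and state processes.* A policy is a $\mathbf J$-dimensional process $T^r$, where $T_j^r(t)$ is the time devoted to activity $j$ during $[0,t]$.

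It is convenient to treat arrivals and services alike. A *stream* $\ell$ is either an arrival class $i\le\mathbf I'$ or an activity $j$. The $k$th event of stream $\ell$ takes $\tau_\ell^r(k)$ units of time on the stream's clock $T_\ell^r$, and it changes the queue length vector by $d_\ell^r(k)$. The correspondence is as follows.

| stream $\ell$ | $\tau_\ell^r(k)$ | $d_\ell^r(k)$ | $T_\ell^r(t)$ | $\lambda_\ell^r$ | $\lambda_\ell$ | $x_\ell^*$ |
|---|---|---|---|---|---|---|
| arrival class $i$ | $u_i^r(k)$ | $e_i$ | $t$ | $\alpha_i^r$ | $\alpha_i$ | $1$ |
| activity $j$ | $v_j^r(k)$ | $\phi^{j,r}(k)-Ce_j$ | $T_j^r(t)$ | $\beta_j^r$ | $\beta_j$ | $x_j^*$ |

Let $N_\ell^r(t)\doteq\max\{n\geq0:\sum_{k\le n}\tau_\ell^r(k)\le t\}$. The queue length process is
$$Q^r(t)\doteq q^r+\sum_\ell\ \sum_{k\le N_\ell^r(T_\ell^r(t))}d_\ell^r(k).\tag{2.2}$$

*Rescaled processes.* Define
$$\bar T_\ell^r(t)\doteq r^{-2}T_\ell^r(r^2t),\qquad \bar N_\ell^r(t)\doteq r^{-2}N_\ell^r(r^2t),\qquad \nu_\ell^r(t)\doteq\bar N_\ell^r(\bar T_\ell^r(t)),$$
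$$\hat Q^r(t)\doteq r^{-1}Q^r(r^2t),\qquad \hat Y_j^r(t)\doteq r\,(x_j^*t-\bar T_j^r(t)),\qquad \hat U^r\doteq K\hat Y^r.$$
The components of $\hat U^r$ are the scaled idle times of the servers and the scaled times spent on the activities $j>\mathbf B$.

*Cost function.* Fix $\gamma>0$, a vector $h$ with strictly positive entries and a vector $p\ge0$. The cost of $T^r$ is
$$J^r(q^r,T^r)\doteq\mathbb E\int_0^\infty e^{-\gamma t}h\cdot\hat Q^r(t)\,dt+\mathbb E\int_0^\infty e^{-\gamma t}p\cdot d\hat U^r(t).$$

*Multiparameter filtrations and stopping times.* For a vector $n=(n_\ell)$ of positive integers, let $\mathcal F^r(n)$ be generated by the pairs $(\tau_\ell^r(k),d_\ell^r(k))$ with $k\le n_\ell$, for all streams $\ell$. Put
$$\sigma_0^r(t)\doteq r^2\nu^r(t)+\mathbf 1.$$
(The index $n$ in [4] also has coordinates for the buffers $i>\mathbf I'$. These carry no information and are omitted here.)

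DEFINITION 2.3 (*Admissibility of control policies*). The policy $T^r$ is *admissible* if:

(i) $T^r$ is nondecreasing and $T^r(0)=0$;

(ii) the idle time process $t\mathbf 1-AT^r(t)$ is nondecreasing;

(iii) $Q^r\ge0$;

(iv) for each $t\geq 0$, $\sigma_0^r(t)$ is an $\{\mathcal F^r(n)\}$ stopping time, and $\hat U^r(t)$ is measurable with respect to the stopped $\sigma$-field $\mathcal F^r(\sigma_0^r(t))$.

By (i) and (ii), $0\le T_\ell^r(t)-T_\ell^r(s)\le t-s$ for $s\le t$, and $\hat U^r$ is continuous and nondecreasing with $\hat U^r(0)=0$. By (iv) and the definition of a stopped $\sigma$-field,
$$\hat U^r(t)\,1_{\{\sigma_0^r(t)\le n\}}\ \text{ is }\mathcal F^r(n)\text{-measurable for all }t\text{ and }n.\tag{2.3}$$

*Associated diffusion control problems.* Let $\Sigma^u$ and $\Sigma^v$ be diagonal, with entries $\alpha_i^3(\sigma_i^u)^2$ and $\beta_j^3(\sigma_j^v)^2$, respectively. Put
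$$\begin{aligned}\theta&\doteq\theta_1-(C-P')\operatorname{diag}(\theta_2)x^*,\\ \Sigma&\doteq\Sigma^u+(C-P')\Sigma^v\operatorname{diag}(x^*)(C-P')'+\sum_j\beta_jx_j^*\Sigma^{\phi^j}.\end{aligned}\tag{2.4}$$
Let $\Lambda$ and $G$ be any matrices with $\Lambda R=GK$. The canonical workload matrix of [10], which is the one used in [4], is such a $\Lambda$. Let $\mathcal W\doteq\{\Lambda z:z\ge0\}$ and let $\mathcal K$ be the range of $K$. Both sets are finitely generated cones, hence closed. For $w\in\mathcal W$ define
$$\hat h(w)\doteq\min\{h\cdot z:\Lambda z=w,\ z\ge0\}.$$
The function $\hat h$ is lower semicontinuous, because its sublevel sets $\Lambda\{z\ge0:h\cdot z\le c\}$ are compact.

DEFINITION 2.4 (*Equivalent workload formulation*). Consider a filtered probability space carrying a Brownian motion $X$, relative to the filtration, with $X(0)=0$, drift $\theta$ and covariance $\Sigma$. An adapted process $U$ is an *admissible control* for $w\in\mathcal W$ if, almost surely, $U$ is nondecreasing, $U(0)\ge0$ and
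$$U(t)\in\mathcal K,\qquad W(t)\doteq w+\Lambda X(t)+GU(t)\in\mathcal W\qquad\text{for all }t\ge0.\tag{2.5}$$
Its cost, with the convention $U(0-)=0$, is
$$\tilde J_0(U)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\hat h(W(t))\,dt+\mathbb E\int_{[0,\infty)}e^{-\gamma t}p\cdot dU(t).$$
The value $\tilde J_0^*(w)$ is the infimum of the cost over all such spaces and controls.

In the BCP, the control is an adapted process $Y$ such that $U=KY$ is nondecreasing, $U(0)\ge0$ and $Q=q+X+RY\ge0$. The cost is as above, with $h\cdot Q$ in place of $\hat h(W)$. We denote the value by $\tilde J^*(q)$.

REMARK 2.5. The text after (2.38) in [4] omits the factors $\alpha_i^3$ and $\beta_j^3$ from $\Sigma^u$ and $\Sigma^v$. This is a misprint. These matrices are the limiting covariances of the scaled renewal processes, and the proof in [4] uses the values given here; see (4.38) there.

**3. Main result and proofs.** The following is Theorem 3.1 of [4], without the hypotheses that $G$ is nonnegative and has a positive entry in each column.

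THEOREM 3.1. *For each $r$, let $T^r$ be an admissible policy with initial condition $q^r$, where $\hat q^r\to q$. Let $w\doteq\Lambda q$. Then*
$$\liminf_{r\to\infty}J^r(q^r,T^r)\ge\tilde J_0^*(w).$$

For the canonical workload matrix, Theorem 2 of [12] gives $\tilde J_0^*(\Lambda q)=\tilde J^*(q)$. As in [4], this identity is needed only to restate the bound in terms of the BCP.

COROLLARY 3.2. *Under the hypotheses of Theorem 3.1, $\liminf_{r}J^r(q^r,T^r)\ge\tilde J^*(q)$.*

In proving Theorem 3.1 we may suppose that the lower limit is finite. Passing to a subsequence, we assume from now on that
$$J^r(q^r,T^r)\ \text{ is bounded in }r\text{ and converges to this lower limit.}\tag{3.1}$$

The first lemma is the no-arbitrage property of [11, 13] in quantitative form.

LEMMA 3.3. *There is a constant $c<\infty$ such that $|y|\le c|Ry|$ whenever $Ky\ge0$.*

PROOF. Suppose that $Ky\ge0$ and $Ry=0$. Then $Ay\ge0$, and $y_j\le0$ whenever $x_j^*=0$. So for small $\varepsilon>0$ the vector $x=x^*-\varepsilon y$ satisfies $x\ge0$, $Rx=\alpha$ and $Ax\le\mathbf 1$. Uniqueness in (2.1) forces $y=0$. Thus $|Ry|$ does not vanish on the compact set $\{y:Ky\ge0,\ |y|=1\}$, and the lemma follows by homogeneity. $\square$

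We next write the noise in terms of random walks. Let
$$a_\ell\doteq\lambda_\ell x_\ell^*,\qquad b_\ell\doteq\lambda_\ell\,\mathbb E d_\ell^r(1).$$
Thus $b_\ell=\alpha_ie_i$ for arrival class $i$, and $b_\ell=-Re_j$ for activity $j$. Define
$$M_\ell^r(s)\doteq\frac1r\sum_{k\le r^2s}\bigl(d_\ell^r(k)-b_\ell\tau_\ell^r(k)\bigr),\qquad \delta_\ell^r(t)\doteq\frac1r\Bigl(T_\ell^r(r^2t)-\sum_{k\le r^2\nu_\ell^r(t)}\tau_\ell^r(k)\Bigr),$$
$$X^r(t)\doteq\sum_\ell\bigl[M_\ell^r(\nu_\ell^r(t))-b_\ell\delta_\ell^r(t)\bigr].$$
Since $\alpha=Rx^*$, we have $r^{-1}\sum_\ell b_\ell T_\ell^r(r^2t)=R\hat Y^r(t)$. Hence (2.2) becomes
$$\hat Q^r=\hat q^r+X^r+R\hat Y^r.\tag{3.2}$$

We use Donsker's theorem in the following form, a special case of Theorem 7.1.4 of [8]. For each $r$, let $\xi^r(k)$, $k\geq1$, be i.i.d. random vectors. Suppose that $r\,\mathbb E\xi^r(1)\to\mu$, that $\operatorname{Cov}\xi^r(1)\to\Gamma$, and that $\{|\xi^r(1)|^2\}_r$ is uniformly integrable. Then $r^{-1}\sum_{k\le r^2\cdot}\xi^r(k)$ converges weakly to a Brownian motion with drift $\mu$ and covariance $\Gamma$.

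LEMMA 3.4. (A) *$M^r\doteq(M_\ell^r)\Rightarrow M=(M_\ell)$, where the $M_\ell$ are independent Brownian motions, and*
$$X(t)\doteq\sum_\ell M_\ell(a_\ell t)\tag{3.3}$$
*is a Brownian motion with drift $\theta$ and covariance $\Sigma$.*

(B) *$\bar N_\ell^r(t)\to\lambda_\ell t$ and $\delta_\ell^r(t)\to0$, u.o.c. in probability. For each $t$, the random variables $\sup_{s\le t}|X^r(s)|$ are tight.*

PROOF. (A) The summands of $M_\ell^r$ have mean $(1-\lambda_\ell/\lambda_\ell^r)\mathbb E d_\ell^r(1)$, and their covariance is $\operatorname{Cov}d_\ell^r(1)+\operatorname{Var}(\tau_\ell^r(1))\,b_\ell b_\ell'$. By Assumption 2.1, Donsker's theorem applies, and the streams are independent. The process $X$ therefore has drift and covariance
$$\sum_\ell x_\ell^*\lim_r r(\lambda_\ell^r-\lambda_\ell)\,\mathbb E d_\ell^r(1),\qquad \sum_\ell a_\ell\lim_r\bigl[\operatorname{Cov}d_\ell^r(1)+\operatorname{Var}(\tau_\ell^r(1))\,b_\ell b_\ell'\bigr].$$
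These are the quantities in (2.4).

(B) By Chebyshev's inequality, $r^{-2}\sum_{k\le r^2s}\tau_\ell^r(k)\to s/\lambda_\ell$ in probability for each $s$. Inverting gives $\bar N_\ell^r(t)\to\lambda_\ell t$ in probability for each $t$, and monotonicity makes the convergence u.o.c.

Fix $t$ and $\ell$, and let $m\doteq\lambda_\ell t+1$. With probability tending to one, $\nu_\ell^r(t)\le\bar N_\ell^r(t)\le m$. On this event, for all $s\le t$,
$$|M_\ell^r(\nu_\ell^r(s))|\le\sup_{u\le m}|M_\ell^r(u)|,\qquad 0\le\delta_\ell^r(s)\le r^{-1}\max_{k\le mr^2+1}\tau_\ell^r(k).$$
The first bound is tight by (A). The second exceeds $\varepsilon>0$ with probability at most
$$(mr^2+1)(\varepsilon r)^{-2}\,\mathbb E\bigl[\tau_\ell^r(1)^2;\ \tau_\ell^r(1)>\varepsilon r\bigr],$$
which tends to zero by uniform integrability. $\square$

LEMMA 3.5. *For each $t$, the random vectors $\hat U^r(t)$ are tight. Moreover, $\nu_\ell^r(t)\to a_\ell t$ u.o.c. in probability, and $(M^r,X^r)\Rightarrow(M,X)$.*

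PROOF. Fix $t$. Since $K\hat Y^r=\hat U^r\ge0$, Lemma 3.3 and (3.2) give
$$L^r\doteq\int_0^{t+1}|\hat Y^r(s)|\,ds\le c\int_0^{t+1}\bigl(|\hat Q^r(s)|+|\hat q^r|+|X^r(s)|\bigr)\,ds.$$
The integral of $|\hat Q^r|$ has expectation at most $e^{\gamma(t+1)}J^r(q^r,T^r)/\min_ih_i$. So $\{L^r\}$ is tight, by (3.1) and Lemma 3.4(B). Since $\hat U^r$ is nonnegative and nondecreasing, $|\hat U^r(t)|\le|K|L^r$. This proves the first assertion.

The function $x_j^*s-\bar T_j^r(s)=\hat Y_j^r(s)/r$ is 1-Lipschitz, because $0\le x_j^*\le1$. Comparing its value at $s$ with its average over $[s,s+r^{-1/2}]$, we obtain
$$\sup_{s\le t}|x_j^*s-\bar T_j^r(s)|\le r^{-1/2}(1+L^r)\to0\qquad\text{in probability}.$$
With Lemma 3.4(B), this gives the limit of $\nu_\ell^r=\bar N_\ell^r\circ\bar T_\ell^r$. Finally, $M^r$ has a continuous weak limit and $\delta_\ell^r\to0$. Hence $X^r-\sum_\ell M_\ell^r(a_\ell\,\cdot)\to0$ u.o.c. in probability, which proves the last assertion. $\square$

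A sequence in a countable product of Polish spaces is tight if each coordinate is tight. By Lemma 3.5 and Prohorov's theorem [2], we may therefore pass to a further subsequence along which
$$\bigl(M^r,X^r,(\hat U^r(s))_{s\in\mathbb Q_+}\bigr)\Rightarrow\bigl(M,X,(V(s))_{s\in\mathbb Q_+}\bigr)\tag{3.4}$$
in the product topology. After discarding a null set, (3.3) holds and $V$ is nonnegative, nondecreasing and $\mathcal K$-valued. Define
$$U(t)\doteq\inf\{V(s):s\in\mathbb Q_+,\ s>t\},\qquad \mathcal F(t)\doteq\sigma\{X(s),U(s):s\le t\}.$$
Then $U$ is right continuous, nonnegative, nondecreasing and $\mathcal K$-valued. The next result is proved in Section 4.

THEOREM 3.6. *For each $t\ge0$, the process $X(t+\cdot)-X(t)$ is independent of $\mathcal F(t)$. Thus $X$ is an $\{\mathcal F(t)\}$-Brownian motion.*

PROOF OF THEOREM 3.1. By (3.2) and the identity $\Lambda R=GK$, the process
$$\hat W^r\doteq\Lambda\hat q^r+\Lambda X^r+G\hat U^r$$
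equals $\Lambda\hat Q^r$. Hence it takes values in $\mathcal W$, and $h\cdot\hat Q^r\ge\hat h(\hat W^r)$. By Tonelli's theorem, every nonnegative, nondecreasing, right continuous function $u$ satisfies
$$\int_{[0,\infty)}e^{-\gamma t}p\cdot du(t)=\gamma\int_0^\infty e^{-\gamma t}p\cdot u(t)\,dt.\tag{3.5}$$
Therefore
$$J^r(q^r,T^r)\ge\mathbb E\int_0^\infty e^{-\gamma t}\bigl[\hat h(\hat W^r(t))+\gamma\,p\cdot\hat U^r(t)\bigr]\,dt.\tag{3.6}$$

The continuous process $\hat U^r$ is determined by its values on $\mathbb Q_+$. So the constraint $\hat W^r\in\mathcal W$ and the right side of (3.6) depend only on the law of the left side of (3.4). By Skorohod's representation theorem [2], we may thus assume that (3.4) holds almost surely.

Then $X^r\to X$ u.o.c., since $X$ is continuous. For rationals $0\le s<t<s'$, monotonicity gives
$$V(s)\le\liminf_r\hat U^r(t)\le\limsup_r\hat U^r(t)\le V(s').$$
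Letting $s\uparrow t$ and $s'\downarrow t$ shows that $\hat U^r(t)\to U(t)$ at every continuity point $t>0$ of $U$. Consequently, almost surely,
$$(\hat W^r(t),\hat U^r(t))\to(W(t),U(t))\qquad\text{for all but countably many }t,\tag{3.7}$$
where $W\doteq w+\Lambda X+GU$. Since $\mathcal W$ is closed and $W$ is right continuous, $W(t)\in\mathcal W$ for all $t$. Together with Theorem 3.6, this shows that $U$ is an admissible control in the sense of Definition 2.4.

The integrand in (3.6) is a nonnegative, lower semicontinuous function of $(\hat W^r(t),\hat U^r(t))$. By (3.7), Fatou's lemma and (3.5),
$$\lim_rJ^r(q^r,T^r)\ge\mathbb E\int_0^\infty e^{-\gamma t}\bigl[\hat h(W(t))+\gamma\,p\cdot U(t)\bigr]\,dt=\tilde J_0(U)\ge\tilde J_0^*(w).\qquad\square$$

**4. Proof of Theorem 3.6.** The assertion concerns only the law of the limit in (3.4), so we may work with the original networks. Fix $t\ge0$ and $\varepsilon>0$, and define the deterministic quantities
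$$t_\ell\doteq a_\ell(t+\varepsilon)+\varepsilon,\qquad n_\ell^r\doteq\lfloor r^2t_\ell\rfloor.$$
We take $r$ so large that $n_\ell^r\geq1$ for all $\ell$. For rational $s\in[0,t+\varepsilon]$, set
$$V^r(s)\doteq\hat U^r(s)\,1_{\{\sigma_0^r(s)\le n^r\}}.\tag{4.1}$$
By Lemma 3.5, the $\ell$th coordinate of $\sigma_0^r(s)/r^2$ converges in probability to $a_\ell s<t_\ell$. Hence $\mathbb P(V^r(s)=\hat U^r(s))\to1$, and (3.4) remains true with $V^r(s)$ in place of $\hat U^r(s)$ for these $s$.

By (2.3), each $V^r(s)$ is $\mathcal F^r(n^r)$-measurable. So is $M_\ell^r(u)$ for $u\le t_\ell$. On the other hand, the increments $M_\ell^r(t_\ell+\cdot)-M_\ell^r(t_\ell)$ involve only the pairs $(\tau_\ell^r(k),d_\ell^r(k))$ with $k>n_\ell^r$. They are therefore jointly independent of $\mathcal F^r(n^r)$.

Independence is preserved under joint weak convergence. Applying this to finitely many times at once, we find that the family $\{M_\ell(t_\ell+\cdot)-M_\ell(t_\ell)\}_\ell$ is independent of
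$$\mathcal G\doteq\sigma\bigl\{V(s):s\in\mathbb Q_+,\ s\le t+\varepsilon\bigr\}\vee\sigma\bigl\{M_\ell(u):u\le t_\ell,\ \text{all }\ell\bigr\}.$$
By (3.3) and the definition of $U$, we have $\mathcal F(t)\subset\mathcal G$. Thus the process
$$\sum_\ell\bigl[M_\ell(t_\ell+a_\ell\,\cdot)-M_\ell(t_\ell)\bigr]$$
is independent of $\mathcal F(t)$. As $\varepsilon\downarrow0$, it converges pathwise to $X(t+\cdot)-X(t)$, which is therefore also independent of $\mathcal F(t)$. $\square$

**5. Admissibility of control policies.** Condition (iv) of Definition 2.3 was used only through (2.3), and only in Section 4. That argument leaves a margin of order $r^2$ in every stream. As a result, the controller may be allowed to randomize and to read $o(r^2)$ entries ahead in each primitive sequence.

PROPOSITION 5.1. *Let $k_r$ be nonnegative integers with $k_r/r^2\to0$, and let $\mathcal H^r$ be a $\sigma$-field independent of the primitives of the $r$th network. Theorem 3.1 remains true if condition* (iv) *is replaced by the requirement that*
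$$\hat U^r(t)\,1_{\{\sigma_0^r(t)\le n\}}\ \text{ is }\ \mathcal H^r\vee\mathcal F^r(n+k_r\mathbf 1)\text{-measurable for all }t\text{ and }n.$$

PROOF. In (4.1), use the event $\{\sigma_0^r(s)\le n^r-k_r\mathbf 1\}$. Its probability still tends to one. For large $r$, the variable $V^r(s)$ is then measurable with respect to $\mathcal H^r\vee\mathcal F^r(n^r)$, and this $\sigma$-field is independent of the pairs with $k>n_\ell^r$. The rest of the proof is unchanged. $\square$
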